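# Fooling sequentiality testers: exact values up to order two, uncomputability at order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq proved that a probabilistic PCF program can fool the parallel-or tester with probability 8/27, and no more. We study the same question for arbitrary finite lists of tests whose arguments are decision trees. Up to order two, when the trees do not repeat a query, we determine the optimal probability exactly. It is a computable algebraic number. For $n$-ary parallel or it is $\frac1{n-1}(\frac n{n+1})^{n+1}$. At order three the formula fails, but it holds up to an error exponentially small in $k$ once every query is repeated $k$ times. From this we deduce that the optimal probability at order three cannot be approximated by any algorithm. This is a gap version of Loader's theorem on finitary PCF.

## 1. Setting and results

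### 1.1 Testers

We use the language $\mathrm{PCF}_{\mathtt P}$ of [GL]. It is call-by-name PCF with integers, recursion, types $D\tau$ of random computations with `ret` and `bind`, and fair choice $\oplus$. A *program* is a closed term.

In the semantics of [GL], $[\![\mathtt{int}]\!]=\mathbb Z$, function types denote dcpos of Scott-continuous maps, and $[\![D\tau]\!]$ is the dcpo of subprobability valuations on $[\![\tau]\!]$. The construct `bind` is interpreted by Kleisli extension $\kappa\mapsto\kappa^\dagger$. We use adequacy [GL, Theorem 5.1]: a program $M:D\mathtt{int}$ returns $n$ with probability $[\![M]\!](\{n\})$.

Put $o=D\mathtt{int}$. The *literals* $L=\{0,1,\bot\}$ stand for `ret 0`, `ret 1` and the divergent term. The conditional "if $A$ then $B$ else $C$" runs $A$, and then runs $B$ if the result is $0$ and $C$ otherwise. *Finitary PCF* is the simply typed λ-calculus over $o$ with the literals and this conditional. The type $o$ has order $0$, and $\sigma_1\to\dots\to\sigma_r\to o$ has order $1+\max_i\operatorname{ord}\sigma_i$.

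A type of order at most two has the form $\tau_1\to\dots\to\tau_s\to o$, where $\tau_j=o^{a_j}\to o$ and $s,a_j\ge0$. A **query tree** of this type is a finite binary decision tree for a function of $h_1,\dots,h_s$. Each inner node evaluates a *query* $h_j(\bar\ell)$, with $\bar\ell\in L^{a_j}$, and branches on the answer. Each leaf is a literal. For $s=0$, a query tree is just a literal.

A tree is **read-once** if no branch repeats a query. Deleting repeated queries makes any tree read-once without changing its deterministic behaviour.

Let $\sigma=\sigma_1\to\dots\to\sigma_r\to o$ have order at most three. A **tester** $T$ for $\sigma$ is a list of $m$ tests
$$(g_{t,1},\dots,g_{t,r};\,b_t),\qquad t\in[m],$$
where $g_{t,i}$ is a query tree of type $\sigma_i$ and $b_t\in\{0,1\}$ is the expected result. The *order of $T$* is the order of the tested type $\sigma$. We call $T$ read-once if all its trees are.

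For a program $P:\sigma$, let $p_t(P)$ be the probability that $P\,g_{t,1}\cdots g_{t,r}$ returns $b_t$. Every nonzero integer counts as $1$. We also regard $T$ as the finitary PCF term that runs the tests in turn, returns $0$ if all succeed, and diverges otherwise. Its **fooling probability** is
$$\operatorname{val}(T)=\sup_P\Pr[TP\text{ terminates}]=\sup_P\prod_{t=1}^m p_t(P),$$
where $P$ ranges over all $\mathrm{PCF}_{\mathtt P}$ programs of type $\sigma$.

A set of tests is *feasible* if some program without $\oplus$ passes all of them. The tester is *satisfiable* if $[m]$ is feasible. Let $Q(T)\subseteq[0,1]^m$ be the convex hull of the indicator vectors of the feasible sets, and put
$$\operatorname{mix}(T)=\max_{q\in Q(T)}\prod_{t=1}^m q_t .$$

### 1.2 What was known

The parallel-or tester is the order-one tester $(1,1;1),\ (0,\bot;0),\ (\bot,0;0)$. It is unsatisfiable (Plotkin [Pl]), and its fooling probability is $8/27$ (Goubault-Larrecq [GL, Theorem 6.3]). I know of no later work that extends this value to other testers.

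For deterministic programs, Sieber [Si] characterised solvability of such finite systems of equations up to order two. Loader [Lo] proved that contextual equivalence in finitary PCF is undecidable. Loader's theorem does not by itself bound fooling probabilities, because an unsatisfiable tester can have value $1$ (Example 6).

Related undecidability results for probabilistic languages concern programs with state or recursion. They cover refinement in Probabilistic Idealized Algol [MO] and almost-sure termination of probabilistic recursion schemes [KDG]. Our testers use no state and no randomness, and no recursion beyond $\bot$.

### 1.3 What is new

**Theorem 1 (exact values).** Let $T$ be a read-once tester of order at most two, with $m$ tests.

(a) For every program $P$, the vector $(p_t(P))_t$ lies in $Q(T)$. We have $\operatorname{val}(T)=\operatorname{mix}(T)$. This value is attained, and it is an algebraic number that can be computed from $T$.

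(b) If $T$ is unsatisfiable, then $\operatorname{val}(T)\le(1-1/m)^m$. For each $m\ge2$, some tester of order one attains this bound.

(c) Let $n\ge2$. The $n$-ary parallel-or tester consists of $(1,\dots,1;1)$ and the $n$ tests $(\bot,\dots,\bot,0,\bot,\dots,\bot;0)$. Its value is
$$\frac1{n-1}\Big(\frac n{n+1}\Big)^{n+1}.$$

The theorem of [GL] is the case $n=2$ of (c).

Let $T^{(k)}$ be obtained from $T$ as follows: every tree asks each of its queries $k$ times, and diverges unless the $k$ answers agree.

**Theorem 2 (order three).** Let $T$ be any tester of order at most three, with $m$ tests. Let $k\ge3$ and $\varepsilon=2^{1-k}$. For every program $P$ there is $q\in Q(T)$ such that $P$ passes each test $t$ of $T^{(k)}$ with probability at most $\varepsilon+(1-\varepsilon)q_t$. Consequently
$$\operatorname{mix}(T)\le\operatorname{val}(T^{(k)})\le\operatorname{mix}(T)+m\,2^{1-k}.$$
If $T$ is unsatisfiable, then $\operatorname{val}(T^{(k)})\le\big(1-\frac{1-\varepsilon}m\big)^m<\frac12$.

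The error $\varepsilon$ is independent of the type, of the size of the trees, and of how many calls $P$ makes.

**Theorem 3 (uncomputability).** From a Turing machine $\mathcal M$ and an integer $j\ge1$, one can compute a read-once tester $T$ of order three such that:

- if $\mathcal M$ halts, a finitary PCF program passes all the tests, so $\operatorname{val}(T)=1$;
- if $\mathcal M$ does not halt, $\operatorname{val}(T)\le2^{-j}$.

So for read-once testers the value is exactly computable up to order two. At order three, no algorithm approximates it within any fixed error below $1/2$.

**Corollary 4.** It is undecidable whether a given finitary PCF term is contextually below $\lambda F.\,(0\oplus\bot)$ in $\mathrm{PCF}_{\mathtt P}$.

## 2. An induction principle for programs

Fix a tester $T$. The **expressions** over ground variables $x_1,\dots,x_n$ are
$$N::=0\mid1\mid\bot\mid x_i\mid\text{if }N\text{ then }N\text{ else }N\mid f_i(\lambda\bar y_1.N_1,\dots,\lambda\bar y_s.N_s).$$
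The last form is a *call*. In it, $f_i$ has type $\sigma_i$, and $\bar y_j$ is a list of $a_j$ new ground variables.

Let $E_n=[m]\times L^n$. A point $e=(t,\bar\ell)\in E_n$ assigns $g_{t,i}$ to $f_i$ and the literals $\bar\ell$ to the variables. It therefore gives each expression a value $N(e)\in L$. Let $\mathcal D_n\subseteq L^{E_n}$ be the finite set of functions defined by expressions. A closed expression $N$ gives a finitary PCF program $\lambda\bar f.N$.

An expression is *reduced* if no conditional in it has a literal as its condition. Simplifying such conditionals preserves values, so every expression is equivalent to a reduced one. In a reduced expression other than a literal, descending repeatedly into the condition leads to a variable or a call. We name it the **head**. If the head has value $\bot$ at $e$, so does the expression.

Let $\Delta$ be the set of probability distributions on $L$. We identify it with the dcpo of subprobability distributions on $\{0,1\}$, so that $L\subseteq\Delta\subseteq[\![o]\!]$. For $\nu\in[\![o]\!]$, let $|\nu|\in\Delta$ be obtained by sending all nonzero integers to $1$.

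A family indexed by $E_n$ is also regarded as indexed by $E_{n'}$ for $n'\ge n$, by ignoring the extra coordinates. We call this *weakening*. The two compound forms of expressions extend to families of distributions:

- For $\mu,\mu_0,\mu_1\in\Delta^{E_n}$, the distribution $\operatorname{if}(\mu,\mu_0,\mu_1)(e)$ draws $b$ from $\mu(e)$. It gives $\bot$ if $b=\bot$, and otherwise draws from $\mu_b(e)$.
- For $H_j\in\Delta^{E_{n+a_j}}$ and $e$ with first coordinate $t$, the distribution $\operatorname{call}_i(H_1,\dots,H_s)(e)$ runs $g_{t,i}$. Each query $h_j(\bar\ell)$ is answered by an independent draw from $H_j(e,\bar\ell)$. An answer $\bot$ makes the result $\bot$.

Finally, put $\operatorname{out}(P)=\big(|[\![P\,g_{t,1}\cdots g_{t,r}]\!]|\big)_t\in\Delta^{E_0}$.

**Lemma 5.** Let $\mathcal D_n\subseteq G_n\subseteq\Delta^{E_n}$ for all $n$. Suppose that the sets $G_n$ are topologically closed and convex, and are stable under weakening, $\operatorname{if}$ and every $\operatorname{call}_i$. Then $\operatorname{out}(P)\in G_0$ for every program $P:\sigma$. If $P$ contains no $\oplus$, convexity is not needed.

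*Proof.* We use a logical relation of varying arity, in the style of Jung and Tiuryn [JT]. The type $D\tau$ is treated through continuations, as in [GL]. All operations on families are pointwise in $e$. Define $R^n_\tau\subseteq[\![\tau]\!]^{E_n}$, and sets $K^n_\tau$ of $E_n$-indexed families of continuous maps $[\![\tau]\!]\to\Delta$, as follows:

- $R^n_{\mathtt{int}}$ consists of the constant families.
- $f\in R^n_{\tau\to\tau'}$ iff $f(v)\in R^{n'}_{\tau'}$ for all $n'\ge n$ and $v\in R^{n'}_\tau$.
- $\kappa\in K^n_\tau$ iff $\kappa(v)\in G_{n'}$ for all $n'\ge n$ and $v\in R^{n'}_\tau$.
- $\nu\in R^n_{D\tau}$ iff $\kappa^\dagger(\nu)\in G_{n'}$ for all $n'\ge n$ and $\kappa\in K^{n'}_\tau$.

These sets are stable under weakening. By induction on types, $R^n_\tau$ is closed under suprema of increasing sequences. It also contains the least element whenever $\tau$ ends in a type $D\tau'$, and these are the types at which recursion is allowed. At $D\tau'$, both facts hold because $\kappa^\dagger$ is continuous and strict, while $G_{n'}$ is closed and contains the constant $\bot$.

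*Step 1. If the free variables of $M:\tau$ are interpreted by families in $R^n$, then the resulting family of denotations of $M$ is in $R^n_\tau$.*

We use induction on $M$, for all $n$ at once.

- Variables, application and abstraction follow from the definitions and weakening.
- Arithmetic preserves constant families. A zero test on a constant family selects the same branch at every $e$.
- Recursion follows from the two closure facts above.
- For `ret`, use $\kappa^\dagger(\delta_v)=\kappa(v)$.
- For $\oplus$, use linearity of $\kappa^\dagger$ and convexity of $G_{n'}$.
- For `bind`, let $\nu\in R^n_{D\tau}$, $f\in R^n_{\tau\to D\tau'}$ and $\kappa\in K^{n'}_{\tau'}$. The definitions give $\kappa^\dagger\circ f\in K^{n'}_\tau$. Hence $\kappa^\dagger(f^\dagger\nu)=(\kappa^\dagger\circ f)^\dagger\nu\in G_{n'}$.

*Step 2. If $\nu\in R^n_o$ then $|\nu|\in G_n$. Also $G_n\subseteq R^n_o$.*

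For the first claim, let $\kappa$ send $0$ to $0$ and all other integers to $1$. This $\kappa$ is in $K^n_{\mathtt{int}}$, and $\kappa^\dagger\nu=|\nu|$. For the second, let $\mu\in G_n$ and $\kappa\in K^{n'}_{\mathtt{int}}$. Then $\kappa^\dagger\mu=\operatorname{if}(\mu,\kappa(0),\kappa(1))\in G_{n'}$.

*Step 3. The family $g_i=([\![g_{t,i}]\!])_t$ is in $R^0_{\sigma_i}$.*

By weakening, it suffices to consider arguments $h_j\in R^n_{\tau_j}$ with a common $n$. The coordinate families $x_{n+1},\dots,x_{n+a_j}$ lie in $\mathcal D_{n+a_j}\subseteq R^{n+a_j}_o$. So Step 2 gives
$$H_j:=|h_j(x_{n+1},\dots,x_{n+a_j})|\in G_{n+a_j}.$$
Therefore $g_i(h_1,\dots,h_s)=\operatorname{call}_i(H_1,\dots,H_s)\in G_n\subseteq R^n_o$.

Steps 1 and 3 give $[\![P]\!]\,g_1\cdots g_r\in R^0_o$, and Step 2 finishes the proof. ∎

Taking $G_n=\mathcal D_n$ and programs without $\oplus$, we obtain:

> **(F)** A set $S$ of tests is feasible iff some closed expression has value $b_t$ at every $t\in S$.

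We also have, for every tester,
$$\operatorname{mix}(T)\le\operatorname{val}(T).\tag{1}$$
To see this, maximise $\prod_t\sum_{S\ni t}w_S$ over probability vectors $w$ on the feasible sets. The maximum is $\operatorname{mix}(T)$. The maximisers form a nonempty semialgebraic set defined over $\mathbb Q$. By Tarski's theorem on real closed fields, some maximiser has algebraic coordinates, and it can be computed from the list of feasible sets.

A program can sample $S$ with exactly these weights. It generates binary digits of a uniform real until it can certify which of the corresponding intervals contains that real, and this happens almost surely. The program that samples $S$ at each call and then runs a deterministic program for $S$ fools $T$ with probability at least $\operatorname{mix}(T)$.

## 3. Proof of Theorem 1

Part (a) is an analogue of Kuhn's theorem relating behavioural and mixed strategies [Ku].

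**(a)** Take $G_n=\operatorname{conv}\mathcal D_n$. The operation $\operatorname{if}$ is affine in each argument separately. Since $T$ has order at most two, every $a_j$ is $0$. Since the trees are read-once, a branch evaluates each $h_j$ at most once. So $\operatorname{call}_i$ is also affine in each argument separately.

Both operations preserve the sets $\mathcal D_n$, and hence their convex hulls. Lemma 5 gives $\operatorname{out}(P)\in\operatorname{conv}\mathcal D_0$, so $(p_t(P))_t\in Q(T)$. Thus $\operatorname{val}(T)\le\operatorname{mix}(T)$, and the program constructed for (1) attains equality.

At this order, expressions bind no variables. So $\mathcal D_0$ is the least subset of the finite set $L^m$ that contains the constants and is stable under $\operatorname{if}$ and the calls. It is computable by saturation. By (F), the feasible sets are computable, and so is the algebraic number $\operatorname{mix}(T)$.

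**(b)** Every feasible set omits a test. By (a), $\sum_tp_t(P)\le m-1$, and the AM–GM inequality gives the bound.

For sharpness, take $m-1$ ground arguments. Use the test $(1,\dots,1;1)$ and, for each $i$, the test with $\bot$ in position $i$, with $0$ elsewhere, and with expected result $0$. A literal fails some test. Any other reduced closed expression has a head $f_i$ and diverges on the test with $\bot$ in position $i$. So the tester is unsatisfiable.

Among the constant $0$ and the $m-1$ projections, exactly one fails each test. Their uniform mixture therefore attains $(1-1/m)^m$.

**(c)** Give the all-ones test the number $0$, and the test with $0$ in position $i$ the number $i$. The literal $0$ passes $\{1,\dots,n\}$, and the literal $1$ passes $\{0\}$. An expression with head $f_i$ passes at most $\{0,i\}$. Hence every point of $Q(T)$ satisfies
$$(n-1)q_0+q_1+\dots+q_n\le n .$$
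AM–GM gives $(n-1)\prod_tq_t\le(\frac n{n+1})^{n+1}$.

Now choose each projection with probability $1/(n^2-1)$, and the constant $0$ otherwise. Then $(n-1)q_0=q_1=\dots=q_n=\frac n{n+1}$, so equality holds. ∎

The value need not be rational. Add the fourth test $(1,1;0)$ to the binary parallel-or tester. The maximal feasible sets become $\{1,2\}$, $\{1,3\}$ and $\{2,3,4\}$. The value is
$$\max_{0\le x\le1}x(1-x)(1-x/2)^2=\frac{107+51\sqrt{17}}{2048},$$
attained at $x=(7-\sqrt{17})/8$.

**Example 6 (both hypotheses of Theorem 1 are needed).** Let the trees $g$ and $g'$ both query $h(\bot)$ and then $h(0)$. The tree $g$ then returns $0$. The tree $g'$ returns $0$ if the answers agree and $1$ otherwise. The tests $(g;0)$ and $(g';1)$ form a read-once tester of order three.

Expressions are monotone in their variables, so the two answers agree whenever the first is defined. By induction, every expression has the same values in the two tests. The tester is therefore unsatisfiable, and $\operatorname{mix}=1/4$.

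Consider the program that evaluates $f(\lambda x.\,0\oplus1)$ $j$ times and returns $1$ iff some evaluation returns $1$. It passes the tests with probabilities $1$ and $1-2^{-j}$. So $\operatorname{val}=1$.

Replacing both queries by the same ground argument gives such an example at order two. That example is not read-once.

## 4. Proof of Theorem 2

A program can nest calls to any depth, so we cannot afford an additive error for each call. Instead we bound the error by a fixed multiple of the probability of divergence.

Fix $k\ge3$ and $\varepsilon=2^{1-k}$. For $\mu,\nu\in\Delta$, define
$$\operatorname{exc}(\mu,\nu)=\sum_{b\in\{0,1\}}(\mu(b)-\nu(b))^+,$$
and write
$$\mu\preceq\nu\quad\text{iff}\quad(1-\varepsilon)\operatorname{exc}(\mu,\nu)\le\varepsilon\,\mu(\bot).$$
The function $\operatorname{exc}$ is jointly convex and satisfies the triangle inequality. The relation $\preceq$ is reflexive, closed and convex. Since $\mu(\bot)\le1-\mu(b)$,
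$$\mu\preceq\nu\ \Longrightarrow\ \mu(b)\le\varepsilon+(1-\varepsilon)\nu(b)\qquad(b=0,1).\tag{2}$$

**Lemma 7.** Let $g$ be a query tree. For each query $\xi$, let $\mu_\xi\in\Delta$, and let $Y_\xi$ be an $L$-valued random variable with $\mu_\xi\preceq\operatorname{law}(Y_\xi)$. The $Y_\xi$ may depend on each other arbitrarily.

Let $\mu$ be the output law of $g^{(k)}$ when its queries are answered by independent draws from the $\mu_\xi$. Let $\nu$ be the output law of $g$ when its queries are answered by the $Y_\xi$. Then $\mu\preceq\nu$.

*Proof.* Follow the branch of $g$ that takes, at each query $\xi$, an answer $b\in\{0,1\}$ maximising $\mu_\xi(b)$. Call it the main branch. Let its queries and answers be $\xi_i$ and $b_i$, and put $y=\sum_i(1-\mu_{\xi_i}(b_i))$.

The run of $g^{(k)}$ does exactly one of three things:

- with probability $\alpha$, it follows the main branch to its leaf;
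- with probability $\beta$, it leaves that branch after $k$ equal answers $1-b_i$;
- with probability $\delta$, it diverges at a query of that branch.

Thus $\alpha+\beta+\delta=1$ and $\mu(\bot)\ge\delta$. Also
$$\alpha=\prod_i\mu_{\xi_i}(b_i)^k\le\exp(-ky).$$

At the $i$-th node, put $u=\mu_{\xi_i}(b_i)$ and $w=\mu_{\xi_i}(1-b_i)$, so that $w\le u$. Given that this node is reached, the run leaves the branch there with probability $w^k$. It diverges there with probability
$$1-u^k-w^k\ \ge\ (u+w)^k-u^k-w^k\ \ge\ (2^k-2)w^k .$$
Summing over the nodes, weighted by the probabilities of reaching them, gives $\delta\ge(2^k-2)\beta$. Hence
$$\beta\le\gamma(1-\alpha),\qquad\text{where }\gamma=\frac1{2^k-1}\le\varepsilon.\tag{3}$$

Let $\alpha'$ be the probability that $Y_{\xi_i}=b_i$ for all $i$. By (2), $\Pr[Y_{\xi_i}\ne b_i]\le(1-\mu_{\xi_i}(b_i))/(1-\varepsilon)$. The union bound gives $\alpha'\ge1-y/(1-\varepsilon)$. Since also $\alpha'\ge0$,
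$$\varepsilon+(1-\varepsilon)\alpha'\ge\max(\varepsilon,1-y).\tag{4}$$

Both runs give the same output when they follow the main branch. So $\operatorname{exc}(\mu,\nu)\le(\alpha-\alpha')^++\beta$. As $\mu(\bot)\ge1-\alpha-\beta$, it suffices to prove
$$(1-\varepsilon)(\alpha-\alpha')^++\beta\le\varepsilon(1-\alpha).$$

If $\alpha\le\alpha'$, this follows from (3). Otherwise it is equivalent to
$$\alpha+\beta\le\varepsilon+(1-\varepsilon)\alpha'.\tag{5}$$
By (3),
$$\alpha+\beta\le\psi(y):=\gamma+(1-\gamma)\exp(-ky).$$
The function $\psi$ is convex and decreasing, and $\psi(0)=1$. Since $1-\varepsilon\ge3/4>\ln2$,
$$\psi(1-\varepsilon)\le\gamma+(1-\gamma)2^{-k}=\varepsilon .$$
So $\psi(y)\le1-y$ for $0\le y\le1-\varepsilon$, and $\psi(y)\le\varepsilon$ for larger $y$. Together with (4), this proves (5). ∎

*Proof of Theorem 2.* Expressions have the same values for $T$ and for $T^{(k)}$. So the two testers have the same sets $\mathcal D_n$, and by (F) they have the same polytope $Q$. We apply Lemma 5 to $T^{(k)}$, with
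$$G_n=\{\mu\in\Delta^{E_n}:\text{there is }\nu\in\operatorname{conv}\mathcal D_n\text{ with }\mu(e)\preceq\nu(e)\text{ for all }e\}.$$
Call such a $\nu$ a *witness* for $\mu$. The sets $G_n$ are compact and convex, contain $\mathcal D_n$, and are stable under weakening.

*Conditionals.* Let $\mu,\mu_0,\mu_1$ have witnesses $\nu,\nu_0,\nu_1$. Then $\operatorname{if}(\nu,\nu_0,\nu_1)\in\operatorname{conv}\mathcal D_n$, because $\operatorname{if}$ is affine in each argument. At each $e$, the triangle inequality through $\operatorname{if}(\mu,\nu_0,\nu_1)$ gives
$$\begin{aligned}
\operatorname{exc}\big(\operatorname{if}(\mu,\mu_0,\mu_1),\operatorname{if}(\nu,\nu_0,\nu_1)\big)
&\le\sum_{b\in\{0,1\}}\mu(b)\operatorname{exc}(\mu_b,\nu_b)+\operatorname{exc}(\mu,\nu)\\
&\le\frac\varepsilon{1-\varepsilon}\Big(\sum_{b\in\{0,1\}}\mu(b)\mu_b(\bot)+\mu(\bot)\Big).
\end{aligned}$$
The last bracket equals $\operatorname{if}(\mu,\mu_0,\mu_1)(\bot)$, as required.

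*Calls.* Let $H_j\in G_{n+a_j}$. Write a witness for $H_j$ as the mean of a random element $d_j$ of $\mathcal D_{n+a_j}$, and choose the $d_j$ independently. Then $\operatorname{call}_i(d_1,\dots,d_s)$ is a random element of $\mathcal D_n$. Its mean is a witness for $\operatorname{call}_i(H_1,\dots,H_s)$. Indeed, at each $e$ we apply Lemma 7, taking $\mu_\xi=H_j(e,\bar\ell)$ and $Y_\xi=d_j(e,\bar\ell)$ for the query $\xi=h_j(\bar\ell)$.

By Lemma 5, $\operatorname{out}(P)$ has a witness $\nu$. Put $q_t=\nu(t)(b_t)$. Then $q\in Q(T)$, and (2) gives the bound claimed for each test.

Each factor $\varepsilon+(1-\varepsilon)q_t$ lies in $[0,1]$ and exceeds $q_t$ by at most $\varepsilon$. So their product is at most $\operatorname{mix}(T)+m\varepsilon$. The lower bound is (1).

If $T$ is unsatisfiable, then $\sum_tq_t\le m-1$, so the factors sum to at most $m-(1-\varepsilon)$. By AM–GM, their product is at most
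$$\Big(1-\frac{1-\varepsilon}m\Big)^m\le\exp(-3/4)<\frac12 .\qquad∎$$

## 5. Proof of Theorem 3

We first need Loader's undecidability theorem for tests that are read-once query trees, and we prove that form directly. As in [Lo], we reduce from string rewriting and use auxiliary tests to force the shape of a solution. Representing derivations by a growing graph is the "chase" idea of database theory.

We use Post's theorem [Po] in its standard form. From $\mathcal M$ one can compute finitely many rewrite rules $u\to v$, with $u,v$ nonempty words, and words $w,w'$, such that $\mathcal M$ halts iff $w\Rightarrow^*w'$.

### 5.1 Rewriting as graph growth

Add two new letters $\triangleright$ and $\triangleleft$. An *operation* $c$ has an input word $u_c$ and, except for `stop`, an output word $v_c$. The operations are:

- `start`, with empty input and output $\triangleright w\triangleleft$;
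- for each rule $u\to v$, an operation with input $u$ and output $v$;
- `stop`, with input $\triangleright w'\triangleleft$.

Let $\Gamma$ be a finite directed multigraph whose edges are labelled by letters. Let $c\ne\mathtt{stop}$, and let $\pi$ be a walk in $\Gamma$ labelled $u_c$. Define $\Gamma+(c,\pi)$ by adding a path labelled $v_c$ from the first vertex of $\pi$ to the last. Its edges and interior vertices are new. For `start`, $\pi$ is empty and all vertices of the added path are new.

A graph is *reachable* if it is obtained from the empty graph by such steps.

**Lemma 8.** Some reachable graph has a walk labelled $\triangleright w'\triangleleft$ iff $w\Rightarrow^*w'$.

*Proof.* Given a derivation, apply `start`. Then apply each rule to the corresponding subwalk of the walk that spells the current word.

Conversely, we show by induction that if a walk in a reachable graph is labelled $\triangleright z\triangleleft$, then $w\Rightarrow^*z$. A component added by `start` has only one such walk, and it has $z=w$.

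After a rule step, the first and last edges of such a walk are old. The new interior vertices have one incoming and one outgoing edge. So new edges occur only within complete traversals of the new path. Replace each traversal by $\pi$. This gives an old walk labelled $\triangleright z_0\triangleleft$ with $z_0\Rightarrow^*z$. ∎

### 5.2 The tester $T_0$

A *block* consists of six slots of type $o$: two *advice* slots, and four *certificate* slots indexed by $\beta\in\{0,1\}^2$. Each block carries a letter. Certificate $\beta$ of a block with letter $a$ has *sort* $(a,\beta)$.

The tested program has one argument $f_c$ for each operation $c$. This $f_c$ takes one block of ground arguments for each position of $u_c$, carrying the letter at that position. Unless $c=\mathtt{stop}$, it also takes a *continuation* $h$. The continuation takes one block of ground arguments for each position of $v_c$. The tested type thus has order three.

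We use two ways of filling blocks with literals:

- For a sort $\theta$ and $d\in\{0,1\}$, the *$(\theta,d)$-assignment* puts $d$ in the certificates of sort $\theta$ and $\bot$ in all other slots.
- For $\beta\in\{0,1\}^2$, $\operatorname{code}(\beta)$ puts $\beta$ in the advice, $0$ in certificate $\beta$, and $\bot$ in the other three certificates.

A sequence of pairs of bits is a *chain* if the second bit of each pair equals the first bit of the next.

For each test we now describe the tree supplied for $f_c$. To *require* an equation is to ask the query and diverge unless it has the stated answer. Requirements on $h$ are omitted for `stop`.

1. **Blind test**, expecting $1$. Require $h(\bot,\dots,\bot)=1$. Return $1$.
2. **Sort tests**, one for each $(\theta,d)$, expecting $0$. Require every certificate argument of sort $\theta$ to equal $d$. Require $h=0$ at the $(\theta,d)$-assignment. Return $0$.
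3. **Link test**, expecting $0$. In each input block $i$, read the advice $\beta_i$ and require certificate $\beta_i$ to equal $0$. Require $h(\operatorname{code}(\beta'_1),\dots,\operatorname{code}(\beta'_{|v_c|}))=0$ for every sequence $\beta'$. Return $0$.
4. **Path test**, expecting $0$. Read and check the input blocks as in the link test, and diverge unless $(\beta_i)_i$ is a chain. Require $h=0$ at the codes of every chain $\beta'$ that has the same first and last bit as the input chain. For `start`, use all chains $\beta'$. Return $0$.

All these trees are finite and read-once.

**Lemma 9.** Consider only points $e$ whose test is not the blind one. Every expression $Y$ satisfies at least one of the following:

(i) there is $b\in\{0,1\}$ with $Y(e)\in\{b,\bot\}$ for all such $e$;

(ii) there is a variable $x$ such that, for all such $e$, $x(e)=\bot$ implies $Y(e)=\bot$.

*Proof.* Literals satisfy (i). So do calls, because in these tests the trees can only return $0$. Variables satisfy (ii).

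A conditional whose condition satisfies (ii) also satisfies (ii). Suppose instead that its condition satisfies (i). Then its value is always either $\bot$ or the value of one fixed branch, so it inherits (i) or (ii) from that branch. ∎

Give each edge of a graph $\Gamma$ a block of variables, carrying the letter of the edge. An expression over these variables is **$\Gamma$-good** if it has the expected value at all the following *$\Gamma$-points*:

- the blind test, with every variable $\bot$;
- each sort test $(\theta,d)$, at the $(\theta,d)$-assignment;
- the link test, with each edge $\eta$ assigned $\operatorname{code}(\varphi(\eta))$, for every map $\varphi$ from edges to $\{0,1\}^2$;
- the path test, with each edge $p\to p'$ assigned $\operatorname{code}(\chi(p),\chi(p'))$, for every map $\chi$ from vertices to $\{0,1\}$.

A closed expression passes all the tests iff it is good for the empty graph.

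The tests are designed so that the following holds.

> **(∗)** The $(\Gamma+(c,\pi))$-points are exactly the $\Gamma$-points extended by a tuple at which the tree for $f_c$ requires a value of $h$. In the path test, the input chain is here taken to be the one that $\chi$ induces along $\pi$.

For the first three kinds of test this is immediate. For the path test, the colourings of the new vertices correspond exactly to the output chains with the prescribed end bits, or to all chains in the case of `start`.

**Lemma 10.**

(a) Let $\pi$ be a walk in $\Gamma$ labelled $u_c$. If $c=\mathtt{stop}$, then $f_c(\text{blocks of }\pi)$ is $\Gamma$-good. If $c\ne\mathtt{stop}$ and $N'$ is $(\Gamma+(c,\pi))$-good, then $f_c(\text{blocks of }\pi,\lambda\bar y.N')$ is $\Gamma$-good.

(b) Let $N$ be reduced and $\Gamma$-good. Then its head is a call of some $f_c$, and $\Gamma$ has a walk $\pi$ labelled $u_c$. If $c\ne\mathtt{stop}$, then $\pi$ can be chosen so that the body of the continuation is $(\Gamma+(c,\pi))$-good.

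*Proof.* (a) The supplied variables have the right sorts. Every code passes the check of its certificate, and the codes along a walk form a chain in the path test. The requirements on $h$ hold by (∗).

(b) The expression $N$ is not a literal, because both $0$ and $1$ are expected values. Its head is not a variable, because of the blind test. So its head is a call of some $f_c$. This call converges at every $\Gamma$-point, so all its requirements are met there.

Fix an input block of the call. Let $a$ be its letter, and let $Y_\beta$ be the expressions in its four certificate slots.

*Each certificate depends on an edge.* In the sort test $((a,\beta),d)$, the expression $Y_\beta$ has value $d$. This holds for both $d=0$ and $d=1$, so $Y_\beta$ fails (i) of Lemma 9. It therefore satisfies (ii) for some variable. That variable is defined in the $((a,\beta),0)$-assignment. Hence it is certificate $\beta$ of some edge $\eta_\beta$ labelled $a$.

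*The four edges coincide.* Suppose they do not. Then for each edge $\eta$ we can choose $\varphi(\eta)\in\{0,1\}^2$ with $\eta_{\varphi(\eta)}\ne\eta$. This forces $\varphi(\eta_\beta)\ne\beta$ for every $\beta$. At the link point given by $\varphi$, all four $Y_\beta$ are therefore $\bot$. The call then diverges, which is a contradiction.

*The edges form a walk.* Input block $i$ thus determines one edge $\eta^{(i)}$, with the correct letter. At a path point $\chi$, certificate $\beta$ of this block can converge only if $\beta$ is the pair of colours of the ends of $\eta^{(i)}$. The advice read in block $i$ must therefore be that pair.

The chain check now shows that the target of $\eta^{(i)}$ and the source of $\eta^{(i+1)}$ have the same colour under every $\chi$. So they are the same vertex. The edges form a walk $\pi$ labelled $u_c$, and the input chain is the one induced along $\pi$. The claim about the continuation follows from (∗). ∎

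**Proposition 11.** $T_0$ is satisfiable iff $\mathcal M$ halts.

*Proof.* If $T_0$ is satisfiable, (F) gives a reduced expression that is good for the empty graph. Apply Lemma 10(b) repeatedly. Each step passes to a proper subexpression, so the process ends with `stop`. At that point a reachable graph has a walk labelled $\triangleright w'\triangleleft$.

Conversely, given such a graph, apply Lemma 10(a) backwards along its construction. This gives a closed expression that passes all the tests. Lemma 8 completes the proof. ∎

### 5.3 Creating the gap

If $\mathcal M$ does not halt, Theorem 2 gives $\operatorname{val}(T_0^{(4)})<1/2$. But $T_0^{(4)}$ is not read-once. We repair this by tagging the four repetitions.

Give every argument $h_j$ of every tree two extra ground parameters. This includes the arguments that were ground. Replace each query $h_j(\bar\ell)$ of $T_0$ by the four queries $h_j(\bar\ell,z)$ with $z\in\{0,1\}^2$, diverging unless their answers agree. Write $g'$ for the tree obtained from $g$, and $T_1$ for the resulting tester. It is read-once and has order three.

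*If $\mathcal M$ halts, a finitary PCF program passes $T_1$.* On arguments that ignore their two extra parameters, $g'$ behaves as $g^{(4)}$. Take a closed expression that passes $T_0$, and add two unused bound variables to every argument of every call. The result passes $T_1$.

*In all cases, $\operatorname{val}(T_1)\le\operatorname{val}(T_0^{(4)})$.* Define
$$\operatorname{avg}h=\lambda\bar x.\ (h\,\bar x\,0\,0\oplus h\,\bar x\,0\,1)\oplus(h\,\bar x\,1\,0\oplus h\,\bar x\,1\,1).$$
For any semantic arguments $\bar h$, any query and any $b\in\{0,1\}$, AM–GM gives
$$\prod_{z\in\{0,1\}^2}|h_j(\bar\ell,z)|(b)\ \le\ \Big(\tfrac14\sum_{z\in\{0,1\}^2}|h_j(\bar\ell,z)|(b)\Big)^4 .$$
Multiply along branches, and sum over the leaves labelled $0$, and likewise over those labelled $1$. This yields
$$[\![g']\!](h_1,\dots,h_s)\le[\![g^{(4)}]\!](\operatorname{avg}h_1,\dots,\operatorname{avg}h_s).$$

Given a program $P'$ for $T_1$, put
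$$P=\lambda\bar f.\ P'\,\tilde f_1\cdots\tilde f_r,\qquad\tilde f_i=\lambda\bar h.\ f_i(\operatorname{avg}h_1)\cdots(\operatorname{avg}h_s).$$
Since $[\![P']\!]$ is monotone, $P$ passes each test of $T_0^{(4)}$ with at least the probability that $P'$ passes the corresponding test of $T_1$.

So $\operatorname{val}(T_1)<1/2$ if $\mathcal M$ does not halt. Finally, let $T$ list each test of $T_1$ $j$ times. Then $\operatorname{val}(T)=\operatorname{val}(T_1)^j$, which proves Theorem 3. ∎

### 5.4 Proof of Corollary 4

For closed terms $T$ and $U$, "$T$ is contextually below $U$" means that $\Pr[C[T]\text{ returns }n]\le\Pr[C[U]\text{ returns }n]$ for every closed context $C$ of type $o$ and every $n$.

Take $T$ from Theorem 3 with $j=1$, and let $U=\lambda F.(0\oplus\bot)$. If $\mathcal M$ halts, applying both terms to a solution shows that $T$ is not below $U$.

If $\mathcal M$ does not halt, then $[\![TP]\!]\le\frac12\delta_0=[\![UP]\!]$ for every program $P$. We conclude by the argument of Milner's context lemma [Mi].

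The machine of [GL, Figure 2] has configurations $C\cdot M$, where $C$ is an evaluation context. Its rules inspect only the outermost constructor of $M$ and the shape of $C$. The denotation of a configuration that can step is the weighted average of the denotations of its successors [GL, Lemma A.1].

Let $S$ be a configuration of type $o$ with at most one free variable $z$, of the type of $T$. We claim that the probability that $S[T/z]$ returns $n$ within $l$ steps is at most $[\![S[U/z]]\!](\{n\})$. We use induction on $l$.

- Suppose the term part of $S$ is not $z$. Then either both instances are final with the same result, or they take corresponding steps. The claim is immediate if they are final or $l=0$. Otherwise it follows from the induction hypothesis.
- Suppose the term part is $z$. By typing, $S=C[\_\,P]\cdot z$. Apply the first case to $C[\_\,P]\cdot T$, which has the same instance under $[T/z]$. Then use $[\![T\,P[U/z]]\!]\le[\![U\,P[U/z]]\!]$ and monotonicity of the context.

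Letting $l\to\infty$ and using adequacy shows that $T$ is contextually below $U$. Hence $T$ is below $U$ iff $\mathcal M$ does not halt. ∎

## 6. Scope

Theorem 2 concerns arguments that query their inputs at literals. It makes no claim about arguments with nested calls, such as $\lambda h.\,h(h\,0)$. I also leave open whether the value is computable for order-two testers that are not read-once.
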